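# Tight noncontextuality inequalities from algebraic proofs of the Kochen-Specker theorem: from the Peres-Mermin square to $n$ qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algebraic proof of the Kochen-Specker theorem becomes a noise-robust test of generalized noncontextuality when one asks how strongly each measurement can be correlated with a matching source. For the Peres-Mermin square, Krishna, Spekkens and Wolfe found by computer enumeration that the nine correlations sum to at most 5 in a noncontextual model. We solve the corresponding problem analytically for any number $n\ge2$ of qubits. With $d=2^n$, the correlations for the $(d-1)(d+2)/2$ real Pauli observables sum to at most $3d/2-1$, and those for all $d^2-1$ Pauli observables sum to at most $2d-1$. In quantum theory, every one of these correlations can equal 1. Both inequalities define facets of the noncontextual correlation polytope. They also give the exact threshold for depolarizing noise: once the violation disappears, all the statistics of the experiment have a noncontextual model. The main step is to determine the circumradius of the polytope dual to the stabilizer states. This also proves the conjecture that every $n$-qubit state of purity at most $1/(d-1/2)$ is a mixture of stabilizer states.

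## I. Introduction

An ontological model explains the statistics of an experiment by positing a physical state that passes from the preparation device to the measurement device. The model is noncontextual, in the generalized sense of Spekkens [1], if procedures that no experiment can distinguish are represented identically. This assumption, unlike that of Kochen and Specker [2], does not require deterministic outcomes, and so it can be confronted with noisy data. The constraints that it places on such data are called noncontextuality inequalities.

Proofs of the Kochen-Specker theorem are a natural place to look for these inequalities. Kunjwal and Spekkens treated proofs based on uncolourable sets of rays [3]. Krishna, Spekkens and Wolfe (KSW) treated algebraic proofs and worked out the Peres-Mermin square [4–6]. They paired each of its nine measurements with a source and computed all the inequalities on the nine resulting correlations. Of the inequalities whose robustness they examined, the best bounds the sum of the correlations by 5. If sources and measurements are each depolarized with visibility $r$, it is violated when $r^2>5/9$. They found the problem computationally infeasible for the full set of 81 source-measurement pairings.

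General algorithms now exist for listing the inequalities of a finite scenario [7] and for computing its robustness to noise [8,9]. They handle one scenario at a time, at a cost that grows rapidly with its size. There are also analytic results for other experiments, such as communication tasks with large violations [10] and the experiment comprising all quantum states and measurements [11]. These do not determine the noncontextual bound for the most direct extension of the square, namely the Pauli observables on $n$ qubits. (Cabello studied that extension under the deterministic notion of noncontextuality [12].)

The obstacle turns out to be an open problem in the theory of magic states. As we explain below, the noncontextual assignments to Pauli observables form the polytope $\Lambda_n$ of unit-trace Hermitian operators that are nonnegative on every stabilizer state [13,14]. Its relation to the Peres-Mermin polytope is studied in Ref. [15]. The bound we seek is fixed by the maximum of $\operatorname{Tr}A^2$ over $\Lambda_n$.

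For two qubits this maximum is 2, as follows from Reichardt's list of facets [16]. That it equals 2 for every $n$ is equivalent to a conjecture of Liu *et al.* [17], which Zurel and Davis also arrived at [18]. The best general upper bound known to us is $2.181847$, due to Liu and Liu [19], who pose the exact value as an open problem. They also show that $\Lambda_n$ has doubly exponentially many vertices, so enumeration is of little help.

In this article we prove the conjecture and its analogue for real Pauli observables, and we identify all the maximizers (Theorem 1). We then extend the results of KSW in two ways.

1. For every $n\ge2$ we obtain facet-defining noncontextuality inequalities (Theorem 2). The bound of 5 is the smallest case. The ratio of the quantum value to the noncontextual bound, which is $9/5$ for the square, grows in proportion to $2^n$.
2. We obtain a necessary and sufficient condition for the depolarized experiment to be noncontextual, taking all pairings and all marginals into account (Theorem 3). The critical value of $r^2$ falls from $5/9$ to $7/15$ on two qubits, and to $(2^{n+1}-1)/(4^n-1)$ in general.

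Section II fixes the operational and ontological notions, and Section III describes the Pauli constructions. Section IV derives the inequalities and their noise thresholds. Section V comments on experimental tests, and Section VI concludes. Appendices A and B complete two of the proofs, and Appendix C draws the consequence for stabilizer states.

## II. Preliminaries

### A. Operational concepts

We use the framework of Ref. [6]. A *source* $S$ emits a system together with a classical outcome $s$. A *measurement* $M$ takes in the system and gives an outcome $m$. An operational theory supplies the probabilities $\operatorname{pr}(m,s|M,S)$.

Two measurements are *operationally equivalent* if they give the same probabilities with every source. Equivalence of sources is defined in the same way. Several measurements, or several sources, are *compatible* if they can all be obtained by classically processing the outcome of a single one.

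### B. Ontological concepts

An ontological model represents $S$ by a distribution $\mu(\lambda,s|S)$ over ontic states $\lambda$ and outcomes $s$. It represents $M$ by a response function $\xi(m|\lambda,M)$, in such a way that

$$\operatorname{pr}(m,s|M,S)=\sum_\lambda \xi(m|\lambda,M)\,\mu(\lambda,s|S).\tag{1}$$

For continuous $\lambda$, the sum is read as an integral. A classical processing of outcomes acts in the same way on $\xi$ and $\mu$ as on the observed probabilities.

The model is *noncontextual* if equivalent measurements have the same $\xi$ and equivalent sources have the same $\mu$.

## III. Algebraic proofs based on the $n$-qubit Pauli observables

### A. The real and complex families

Let $d=2^n$. We treat two families side by side.

- In the *complex family*, $\mathcal P$ is the set of all strings in $\{\mathbb 1,X,Y,Z\}^{\otimes n}$. Its real span $\mathcal H$ consists of the Hermitian matrices.
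- In the *real family*, $\mathcal P$ contains only the strings with an even number of $Y$'s. Its real span $\mathcal H$ consists of the real symmetric matrices.

We write $\Omega=\mathcal P\setminus\{\mathbb 1\}$ and $D=|\Omega|$. We let $N$ be the value of $D$ for a single qubit, and set $K=(N+1)/2$.

| Family | $N$ | $K$ | $D$ |
|---|---|---|---|
| real | 2 | $3/2$ | $(d-1)(d+2)/2$ |
| complex | 3 | $2$ | $d^2-1$ |

For $n=2$, the real $\Omega$ is exactly the Peres-Mermin square,

$$\begin{matrix}X\otimes\mathbb 1&\mathbb 1\otimes X&X\otimes X\\ \mathbb 1\otimes Z&Z\otimes\mathbb 1&Z\otimes Z\\ X\otimes Z&Z\otimes X&Y\otimes Y.\end{matrix}$$

Every $\Omega$ with $n\ge2$ contains a copy of the square, and therefore yields a proof of the Kochen-Specker theorem.

By the *Clifford group* we mean the group generated by Hadamard, controlled-NOT, $X$ and $Z$ gates, with the phase gate added in the complex family. It permutes $\pm\mathcal P$ by conjugation. Moreover, it can take any element of $\pm\Omega$ to $Z_n$, the observable $Z$ on the last qubit. To see this, remove the $Y$'s, either in pairs with controlled-$Z$ gates or singly with phase gates. Then turn each $X$ into $Z$, collect the $Z$'s with controlled-NOT gates, and fix the sign with $X$.

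A *context* $C$ is a maximal commuting subset of $\mathcal P$. It has $d$ elements and is a group up to signs. Its joint eigenprojectors have rank one and are called *stabilizer states*. They are

$$\sigma_{C,v}=\frac1d\sum_{P\in C}v(P)\,P,\tag{2}$$

where $v$ runs over the $d$ functions $C\to\{\pm1\}$ such that $v(P)v(Q)=\pm v(R)$ whenever $PQ=\pm R$. We call these functions the *outcomes* of $C$. The stabilizer states span $\mathcal H$.

For $n\ge2$, any $Q\in\Omega$ commutes with at least half the elements of any context, and hence with a nontrivial one. Any two contexts can therefore be linked by a third that shares an element of $\Omega$ with each.

### B. Sum rules for Pauli coefficients

All sums in this subsection run over $\mathcal P$. Let $\epsilon(P,Q)$ be $+1$ if $P$ and $Q$ commute and $-1$ otherwise. Expanding $F,G\in\mathcal H$ in the orthogonal basis $\mathcal P$ gives

$$\sum_P\operatorname{Tr}(FP)\operatorname{Tr}(GP)=d\operatorname{Tr}(FG),\tag{3}$$

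$$\operatorname{Tr}(FPFP)=\frac1d\sum_Q\epsilon(P,Q)\,[\operatorname{Tr}(FQ)]^2.\tag{4}$$

The number of elements of $\mathcal P$ that anticommute with a given $Q\in\Omega$ can be counted by taking $Q=Z_n$. It is $d^2/2$ in the complex family and $d^2/4$ in the real family. Hence $\sum_P\epsilon(P,Q)$ equals $0$ and $d/2$ respectively. Summing Eq. (4) and using Eq. (3), we find

$$\frac1d\sum_P\operatorname{Tr}(FPFP)=\begin{cases}(\operatorname{Tr}F)^2&\text{(complex)},\\[2pt] \tfrac12\left[(\operatorname{Tr}F)^2+\operatorname{Tr}F^2\right]&\text{(real)}.\end{cases}\tag{5}$$

Finally, let $\psi\in\mathcal H$ be any rank-one projector. Then $\operatorname{Tr}(\psi P\psi P)=[\operatorname{Tr}(\psi P)]^2$. Its squared Pauli coefficients are therefore invariant under the transform in Eq. (4), a fact familiar from stabilizer testing [20]. Because $\epsilon$ is symmetric, it follows that

$$\sum_P[\operatorname{Tr}(\psi P)]^2\operatorname{Tr}(FPFP)=\sum_P[\operatorname{Tr}(\psi P)]^2\,[\operatorname{Tr}(FP)]^2.\tag{6}$$

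## IV. From the algebraic proofs to noncontextuality inequalities

### A. An operational description of the Pauli scenarios

Fix a family and $n\ge2$. An *operational Pauli scenario* has, for every context $C$, a measurement $M_C$ and a source $S_C$, whose outcomes are the $d$ outcomes $v$ of $C$. For $P\in C\cap\Omega$, reporting only $v(P)$ defines a binary measurement $M_P^C$ and a binary source $S_P^C$.

We require the operational equivalences

$$M_P^C\simeq M_P^{C'},\qquad S_P^C\simeq S_P^{C'}\qquad\text{for all }P\in C\cap C'\cap\Omega.\tag{7}$$

The Pauli strings serve here only as labels, and quantum theory is not assumed. For the real family with $n=2$, this is the scenario of KSW.

Let $m_P$ and $s_P$ denote the binary outcomes. Our inequalities concern the correlations

$$\omega_P=\langle s_P\,m_P\rangle,$$

obtained by applying the measurement labelled $P$ to the source labelled $P$. By Eq. (7), these do not depend on the contexts used.

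#### 1. Noiseless quantum realization

Let $S_C$ choose $v$ uniformly and emit $\sigma_{C,v}$, and let $M_C$ be the projective measurement $\{\sigma_{C,v}\}_v$. Summing $\sigma_{C,v}$ over the outcomes with $v(P)=\pm1$ gives $(\mathbb 1\pm P)/2$ in every context containing $P$. Equation (7) therefore holds, and $\omega_P=1$ for all $P$.

#### 2. Noisy quantum realization

Following KSW, apply the map

$$\mathcal D_r(F)=rF+(1-r)\operatorname{Tr}(F)\,\mathbb 1/d,\qquad 0\le r\le1,$$

to every state and every effect. Linearity preserves Eq. (7), and the statistics become

$$\operatorname{pr}(v',v|M_{C'},S_C)=\frac1d\operatorname{Tr}\!\left[\sigma_{C',v'}\,\mathcal D_{r^2}(\sigma_{C,v})\right].\tag{8}$$

In particular, $\omega_P=r^2$.

### B. The correlations in terms of noncontextual assignments

Consider a noncontextual model of the scenario. The expectation value $\langle m_P\rangle_\lambda$ cannot depend on the context, so we may define

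$$A_\lambda=\frac1d\Big(\mathbb 1+\sum_{P\in\Omega}\langle m_P\rangle_\lambda\,P\Big).$$

The outcomes of a context satisfy $\sum_{P\in C}v(P)v'(P)=d\,\delta_{vv'}$. Consequently,

$$\operatorname{Tr}(A_\lambda\sigma_{C,v})=\frac1d\sum_{P\in C}v(P)\sum_{v'}v'(P)\,\xi(v'|\lambda,M_C)=\xi(v|\lambda,M_C).$$

Thus $A_\lambda$ belongs to the *noncontextual assignment polytope*

$$\Lambda_n=\{A\in\mathcal H:\ \operatorname{Tr}A=1,\ \operatorname{Tr}(A\sigma_{C,v})\ge0\text{ for all }C,v\}.\tag{9}$$

Every $A\in\Lambda_n$ has $|\operatorname{Tr}(AP)|\le1$, since $(\mathbb 1\pm P)/2$ is a sum of stabilizer states.

For the sources, noncontextuality implies that the marginal $\mu(\lambda|S_C)$ is the same for any two contexts that share an element of $\Omega$. Since all contexts are linked, there is a single marginal $\mu(\lambda)$. On its support, the retrodictive expectation value $\langle s_P\rangle_\lambda$ is independent of the context. The preceding argument then gives an operator $B_\lambda\in\Lambda_n$ with $\mu(v|\lambda,S_C)=\operatorname{Tr}(B_\lambda\sigma_{C,v})$. Equation (1) becomes

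$$\operatorname{pr}(v',v|M_{C'},S_C)=\sum_\lambda\mu(\lambda)\operatorname{Tr}(A_\lambda\sigma_{C',v'})\operatorname{Tr}(B_\lambda\sigma_{C,v}).\tag{10}$$

Conversely, any distribution over pairs of elements of $\Lambda_n$ defines, through Eq. (10), a model that respects the equivalences (7). The *noncontextual correlation polytope* is therefore the convex hull of the vectors

$$\big(\operatorname{Tr}(AP)\operatorname{Tr}(BP)\big)_{P\in\Omega},\qquad A,B\in\Lambda_n.$$

So far, this is the construction of KSW in operator notation. By Eq. (3), it gives

$$\sum_{P\in\Omega}\omega_P=\sum_\lambda\mu(\lambda)\left[d\operatorname{Tr}(A_\lambda B_\lambda)-1\right].\tag{11}$$

By the Cauchy-Schwarz inequality, it remains only to maximize $\operatorname{Tr}A^2$ over $\Lambda_n$.

### C. The outermost vertices of the noncontextual assignment polytope

For one qubit, $\Lambda_1$ is a square or a cube. One of its corners is

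$$A^{(1)}=\tfrac12(\mathbb 1+X+Z)\quad\text{(real)},\qquad A^{(1)}=\tfrac12(\mathbb 1+X+Y+Z)\quad\text{(complex)}.$$

For $n$ qubits, define

$$A_*=A^{(1)}\otimes|0\rangle\langle0|^{\otimes(n-1)}.\tag{12}$$

Projecting the last $n-1$ qubits of a stabilizer state onto $|0\rangle$ leaves a multiple of a one-qubit stabilizer state, which is real if the original state is. Hence $A_*\in\Lambda_n$. It has $\operatorname{Tr}A_*^2=K$. These operators are known: they are among the phase-point operators of Ref. [21], and the complex ones are the witnesses of Ref. [17]. We show that nothing in $\Lambda_n$ lies farther out.

**Theorem 1.** *In either family and for every $n\ge1$, each $A\in\Lambda_n$ satisfies $\operatorname{Tr}A^2\le K$. Equality holds exactly for the Clifford conjugates of $A_*$.*

The case $n=1$ follows from the description of $\Lambda_1$. For the rest of this subsection, we take $n\ge2$ and assume the bound for $n-1$ qubits. We first study an arbitrary $A\in\Lambda_n$ for which $\operatorname{Tr}A^2$ is *exactly* $K$. We will show that it lies on the boundary of $\Lambda_n$, from which the bound follows.

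#### 1. The constraint inherited from $n-1$ qubits

Let $\Pi=(\mathbb 1\pm P)/2$ with $P\in\Omega$. After a Clifford conjugation, $\Pi=\mathbb 1\otimes|0\rangle\langle0|$ and $\Pi A\Pi=A'\otimes|0\rangle\langle0|$. The operator $A'$ is nonnegative on every $(n-1)$-qubit stabilizer state.

If $\operatorname{Tr}A'=0$, all these overlaps vanish, because each stabilizer state belongs to a stabilizer basis. In that case $A'=0$. Otherwise $A'/\operatorname{Tr}A'\in\Lambda_{n-1}$. In both cases the induction hypothesis gives

$$\operatorname{Tr}(\Pi A\Pi A)\le K\,[\operatorname{Tr}(\Pi A)]^2.\tag{13}$$

For $P\in\mathcal P$, define

$$a_P=\operatorname{Tr}(AP),\qquad c_P=\operatorname{Tr}[(KA-A^2)P],\qquad g_P=Ka_P^2-\operatorname{Tr}(APAP).$$

Multiplied by 4, Eq. (13) reads

$$K\pm2\operatorname{Tr}(A^2P)+\operatorname{Tr}(APAP)\le K(1\pm a_P)^2.$$

Taking both signs, we obtain

$$2|c_P|\le g_P.\tag{14}$$

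This also holds for $P=\mathbb 1$, where both sides vanish.

Let $z$ be the largest eigenvalue of $A$, and let $\psi\in\mathcal H$ project onto a corresponding eigenvector. Put $x_P=\operatorname{Tr}(\psi P)$ and $\tau=\operatorname{Tr}A^3$. We abbreviate $\Sigma[f]=d^{-1}\sum_{P\in\mathcal P}f_P$. Equation (3) gives

$$\Sigma[x^2]=1,\qquad\Sigma[xc]=z(K-z),\qquad\Sigma[ac]=K^2-\tau,\tag{15}$$

while Eqs. (5) and (6) give

$$\Sigma[g]=\Gamma,\qquad\Sigma[x^2g]=(K-1)\,\Sigma[x^2a^2].\tag{16}$$

Here $\Gamma=1$ in the real family and $\Gamma=3$ in the complex family. In both, $\Gamma=N(K-1)$.

We will compare $z$ and $\tau$ with their values for $A_*$. Its nonzero eigenvalues are $z_*$ and $1-z_*$, where

$$z_*=\frac{1+\sqrt N}{2}.$$

Writing $q=1/\sqrt N$ and $\tau_*=\operatorname{Tr}A_*^3$, one checks that

$$\tau_*=K^2-\frac\Gamma2,\qquad q^2\Gamma=K-1,\qquad 4q\,z_*(K-z_*)=2(K-1).\tag{17}$$

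#### 2. The largest eigenvalue is at least $z_*$

Since $|a_P|\le1$, Eq. (14) implies $2a_Pc_P\le g_P$. Summing gives $\tau\ge\tau_*$. On the other hand, $\tau\le z\operatorname{Tr}A^2=zK$. So $z\ge7/6$ in the real family and $z\ge5/4$ in the complex family. In both, $z>K/2$.

Next, for each $P$,

$$4q\,x_Pc_P\le2|c_P|\,(q^2+x_P^2)\le g_P\,(q^2+x_P^2).\tag{18}$$

Summing and using Eqs. (15)–(17), we find

$$4q\,z(K-z)\le(K-1)\left(1+\Sigma[x^2a^2]\right)\le2(K-1)=4q\,z_*(K-z_*).\tag{19}$$

The function $z(K-z)$ is strictly decreasing for $z>K/2$. Therefore

$$z\ge z_*.\tag{20}$$

#### 3. The largest eigenvalue is at most $z_*$

The operator $A^2-z^2\psi$ is positive semidefinite and has trace $K-z^2$. Its Pauli coefficients are bounded by its trace, so

$$|c_P-Ka_P+z^2x_P|\le K-z^2.\tag{21}$$

By Eq. (20), the right-hand side is small. Thus $c_P$ is nearly determined by $a_P$ and $x_P$, which allows us to modify the first inequality in Eq. (18). Set

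$$\eta=\tfrac3{10}\quad\text{(real)},\qquad\eta=\tfrac16\quad\text{(complex)}.$$

**Lemma.** *Let $a,x\in[-1,1]$ and $z\ge z_*$, and let $c$ satisfy $|c-Ka+z^2x|\le K-z^2$. Then*

$$4q\,xc-2\eta\,ac\le(K-1)\,x^2(1-a^2)+2|c|\,(q^2-\eta+x^2).\tag{22}$$

The proof is elementary and is given in Appendix A.

Apply the lemma to each $P$. Since $\eta<q^2$, Eq. (14) lets us replace $2|c_P|$ by $g_P$ on the right. When we sum, the two terms containing $\Sigma[x^2a^2]$ cancel by Eq. (16), leaving

$$4q\,z(K-z)-2\eta(K^2-\tau)\le K-1+(q^2-\eta)\Gamma.$$

By Eq. (17), this is

$$4q\,z(K-z)+2\eta\tau\le4q\,z_*(K-z_*)+2\eta\tau_*.\tag{23}$$

The squares of the remaining eigenvalues of $A$ sum to $K-z^2$. Hence

$$\tau\ge z^3-(K-z^2)^{3/2},\tag{24}$$

with equality only if those eigenvalues are $-\sqrt{K-z^2},0,\dots,0$. Equality holds for $A_*$. Equations (23) and (24) therefore imply $\Phi(z)\le\Phi(z_*)$, where

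$$\Phi(y)=4q\,y(K-y)+2\eta\left[y^3-(K-y^2)^{3/2}\right].$$

But $\Phi$ is strictly increasing on $[0,\sqrt K]$. Indeed,

$$\Phi'(y)\ge6\eta y^2-4q(2y-K).$$

This quadratic decreases for $y<2q/(3\eta)$, a range that contains $[0,\sqrt K]$ in both families. Its value at $y=\sqrt K$ is

$$\tfrac{27}{10}-4\sqrt3+3\sqrt2>0.01\quad\text{(real)},\qquad2-\tfrac8{\sqrt3}(\sqrt2-1)>0.08\quad\text{(complex)}.$$

It follows that $z\le z_*$. Together with Eq. (20), this gives $z=z_*$.

#### 4. Completing the induction

Since $z=z_*$, equality holds throughout Eq. (19), and hence in Eq. (18) for every $P$. In particular,

$$x_P\ne0\ \Longrightarrow\ |a_P|=1,\qquad\qquad c_P\ne0\ \Longrightarrow\ |x_P|=q.\tag{25}$$

Because $\sum_{P\in\Omega}x_P^2=d-1>0$, some $P\in\Omega$ has $|a_P|=1$.

Now suppose that some $\tilde A\in\Lambda_n$ had $\operatorname{Tr}\tilde A^2>K$. The segment from $\mathbb 1/d$ to $\tilde A$ lies in $\Lambda_n$. It contains a point $A=\mathcal D_r(\tilde A)$ with $r<1$ and $\operatorname{Tr}A^2=K$. This point has $|a_P|\le r<1$ for all $P\in\Omega$, contradicting what we have just shown. The bound in Theorem 1 is proved.

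#### 5. The cases of equality

Return to an $A\in\Lambda_n$ with $\operatorname{Tr}A^2=K$. As $z=z_*$, Eq. (23) forces equality in Eq. (24). So $A$ has rank two, with nonzero eigenvalues $z_*$ and $1-z_*$.

Let $V$ project onto the range of $A$, and put $u_P=\tfrac12\operatorname{Tr}(VP)\in[-1,1]$. From $A^2=A+\tfrac14(N-1)V$ and $\psi=q\,[A+(z_*-1)V]$, we get

$$c_P=(K-1)(a_P-u_P),\qquad x_P=q\left[a_P+(\sqrt N-1)u_P\right].$$

There are two cases.

- If $c_P=0$, then $x_P=a_P=u_P$. Equation (25) gives $u_P\in\{0,\pm1\}$.
- If $c_P\ne0$, Eq. (25) gives $|a_P|=1$ and $|a_P+(\sqrt N-1)u_P|=1$. Since $\sqrt N-1<2$, this forces $u_P=0$.

By Eq. (3), $\sum_Pu_P^2=d/2$. Exactly $d/2$ elements of $\pm\mathcal P$ therefore act as the identity on the range of $V$. They commute and form a group, which has $n-1$ independent generators.

Applying the Clifford reduction of Section III A to these generators in turn takes $V$ to $\mathbb 1\otimes|0\rangle\langle0|^{\otimes(n-1)}$. It takes $A$ to $A'\otimes|0\rangle\langle0|^{\otimes(n-1)}$, where $A'\in\Lambda_1$ and $\operatorname{Tr}A'^2=K$. Thus $A'$ is a corner of $\Lambda_1$, and every corner is a Clifford conjugate of $A^{(1)}$. This completes the proof of Theorem 1. ∎

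### D. The noncontextuality inequalities

Theorem 1 implies that $\operatorname{Tr}(AB)\le K$ for all $A,B\in\Lambda_n$. Equality holds exactly when $A=B$ is a Clifford conjugate of $A_*$.

Such a conjugate assigns the values $\pm1$ to the elements of $\Omega$ that commute with a given set of $n-1$ independent commuting elements. It assigns 0 to the rest. We call its support in $\Omega$ a *star*. A star has $Kd-1$ elements, and in the Peres-Mermin square it is the union of a row and a column.

**Theorem 2.** *For $n\ge2$, every noncontextual model of an operational Pauli scenario satisfies*

$$\sum_{P\in\Omega}\omega_P\ \le\ Kd-1=\begin{cases}3\cdot2^{n-1}-1&\text{(real)},\\[2pt]2^{n+1}-1&\text{(complex)}.\end{cases}\tag{26}$$

*This inequality defines a facet of the noncontextual correlation polytope. The vertices of the facet are the indicator vectors of the stars.*

The inequality and the description of the vertices follow from Eq. (11) and the remarks above. Appendix B shows that the face they define is a facet.

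Conjugation by any of the $d^2$ Pauli strings $Q$ preserves $\Lambda_n$, in both families. Applying it to the measurement assignments alone gives $d^2$ facets,

$$\sum_{P\in\Omega}\epsilon(P,Q)\,\omega_P\le Kd-1.$$

For the Peres-Mermin square, these are the sixteen inequalities that KSW call Nontrivial Class II.

#### 1. Quantum violation

In the noiseless realization, the left-hand side of Eq. (26) attains its algebraic maximum $D$. The first few cases are as follows.

| $n$ | Real: bound | Real: quantum | Complex: bound | Complex: quantum |
|---|---|---|---|---|
| 2 | 5 | 9 | 7 | 15 |
| 3 | 11 | 35 | 15 | 63 |
| 4 | 23 | 135 | 31 | 255 |

#### 2. The exact robustness to noise

The noisy realization violates Eq. (26) when $r$ exceeds the value $r_*$ given by

$$r_*^2=\frac{Kd-1}{D}=\begin{cases}\dfrac{3d-2}{(d-1)(d+2)}&\text{(real)},\\[10pt]\dfrac{2d-1}{d^2-1}&\text{(complex)}.\end{cases}\tag{27}$$

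The inequality uses only a small part of the data, so one might hope to tolerate more noise by using the rest. This is not possible.

**Theorem 3.** *For $n\ge2$, the full statistics (8) of the noisy realization admit a noncontextual model if and only if $r\le r_*$.*

*Proof.* Necessity follows from Theorem 2. For sufficiency, let the ontic state be a uniformly random element $U$ of the Clifford group, which is finite up to phases. Set

$$A_U=B_U=\mathcal D_{r/r_*}(UA_*U^\dagger).$$

These operators lie in $\Lambda_n$ because $r\le r_*$.

Consider the average of $\operatorname{Tr}(A_UP)\operatorname{Tr}(A_UQ)$ for $P,Q\in\mathcal P$. If $P\ne Q$, some Pauli string $R$ anticommutes with exactly one of them. Up to a phase, $R$ belongs to the Clifford group of either family. Replacing $U$ by $RU$ reverses the sign of the product, so the average vanishes.

If $P=Q\in\Omega$, the average is independent of $P$, by transitivity. Since a star has $Kd-1$ elements, it equals $(r/r_*)^2(Kd-1)/D=r^2$.

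For all $F,G\in\mathcal H$, we therefore have

$$\begin{aligned}\mathbb E_U\left[\operatorname{Tr}(A_UF)\operatorname{Tr}(A_UG)\right]&=\frac1{d^2}\Big[\operatorname{Tr}F\operatorname{Tr}G+r^2\sum_{P\in\Omega}\operatorname{Tr}(FP)\operatorname{Tr}(GP)\Big]\\&=\frac1d\operatorname{Tr}\left[F\,\mathcal D_{r^2}(G)\right].\end{aligned}$$

Thus Eq. (10) reproduces Eq. (8).

Finally, extend the formula for $\mathcal D_r$ to all real $r$. Then

$$\operatorname{Tr}(A_U\sigma)=\operatorname{Tr}\left[\mathcal D_{1/r_*}(UA_*U^\dagger)\,\mathcal D_r(\sigma)\right]$$

is a linear function of the noisy state or effect $\mathcal D_r(\sigma)$. The model therefore respects Eq. (7), and also every other equivalence that quantum theory predicts among mixtures and coarse-grainings of these procedures. ∎

For the square, Theorem 3 shows that the 81 correlations and the marginals cannot improve on $r^2=5/9$. Passing to the complex family on the same two qubits does improve on it, giving $7/15$.

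There is also an absolute limit with which to compare Eq. (27). Marvian showed that the set of *all* states and measurements in dimension $d$ has a noncontextual model exactly when the overall visibility is at most $1/(d+1)$ [11]. The complex Pauli scenario comes within a factor $2+1/(d-1)$ of this limit, using only stabilizer operations.

#### 3. Other noise models

In the complex family, place an arbitrary channel $\mathcal N$ between the noiseless sources and measurements. Equation (7) still holds, and $\omega_P=\operatorname{Tr}[P\,\mathcal N(P)]/d$. The sum of the correlations is then $d^2F_e-1$, where $F_e$ is the entanglement fidelity of $\mathcal N$. The inequality is violated exactly when

$$F_e>2/d.$$

For example, suppose that each qubit is depolarized independently with visibility $p$. Then $F_e=[(1+3p)/4]^n$, and there is a violation for $p>(2^{1+1/n}-1)/3$. As $n$ grows, this tends to $1/3$, the visibility at which the qubit channel becomes entanglement-breaking.

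## V. What an experimental test requires

Theorem 2 assumes nothing about the dimension of the system or the sharpness of the measurements. Compatibility is built into the scenario, because the binary procedures in a context are coarse-grainings of one device.

The equivalences (7) must be established experimentally. As in Ref. [6], this requires evidence of tomographic completeness. Small departures from exact equivalence can be handled by the secondary procedures of Ref. [22].

The simplest new test is the two-qubit complex scenario, which has fifteen contexts in place of six. Its six additional observables are those that a test of the square already needs for tomography. For large $n$, the number of contexts grows as $2^{\Theta(n^2)}$, so the added tolerance to noise comes at a substantial cost in settings.

## VI. Conclusions

The bound of 5 for the Peres-Mermin square is the first member of an infinite sequence of facet inequalities for the real Pauli observables. There is a parallel sequence, more tolerant of noise, for all Pauli observables. In both sequences, a single inequality locates the exact point at which depolarizing noise makes the whole experiment noncontextual.

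We have not listed all the facets of the larger correlation polytopes, as KSW did for the square. In particular, we do not claim that Eq. (26) is the best test under noise other than global depolarization. It would also be useful to know how many contexts can be dropped before the bound increases.

## Appendix A: Proof of the lemma

Both the hypothesis and the conclusion are unchanged under $(a,x,c)\mapsto(-a,-x,-c)$. The case $c=0$ is immediate, so we assume $c>0$. Define

$$t=\sqrt{1-a}\in[0,\sqrt2],\qquad\Delta=\eta t^2-(x-q)^2,\qquad h=q^2-\eta t^2.$$

Equation (22) is then equivalent to

$$2c\,\Delta\le(K-1)\,x^2(1-a^2).\tag{A1}$$

If $\Delta\le0$ there is nothing to prove. Suppose that $\Delta>0$, so that $x>q-\sqrt\eta\,t$.

The hypothesis gives $c\le K(1+a)-z^2(1+x)$. Since $1+x\ge0$ and $z\ge z_*$, it follows that

$$c\le K(1+a)-z_*^2(1+x)<2K-z_*^2(1+q)+z_*^2\sqrt\eta\,t-Kt^2.\tag{A2}$$

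We claim that this implies

$$c\le\frac{K-1}{2\eta}\,(2-t^2)\,h.\tag{A3}$$

*Complex family.* Here $z_*^2=1+\sqrt3/2$, and Eq. (A2) gives

$$c<1.06+0.77\,t-2t^2.$$

The right-hand side of Eq. (A3) is $2-2t^2+t^4/2$. It exceeds the displayed bound by $0.94-0.77\,t+t^4/2$. This is clearly positive for $t\le1$. For $1\le t\le\sqrt2$, it is at least $0.94-0.27\,t>0$.

*Real family.* Here $z_*^2=3/4+1/\sqrt2$, and Eq. (A2) gives

$$c<0.52+0.8\,t-\tfrac32t^2.$$

The right-hand side of Eq. (A3) is $\tfrac56-\tfrac{11}{12}t^2+\tfrac14t^4$. It exceeds the displayed bound by at least $0.31-0.8\,t+\tfrac7{12}t^2$. This quadratic has negative discriminant and is therefore positive.

This proves Eq. (A3). Next, direct expansion gives the identity

$$\eta t^2x^2-h\Delta=(qx-h)^2,$$

so that $h\Delta\le\eta t^2x^2$. Multiplying Eq. (A3) by $2\Delta>0$, we conclude that

$$2c\,\Delta\le\frac{K-1}{\eta}(2-t^2)\,h\Delta\le(K-1)(2-t^2)\,t^2x^2=(K-1)\,x^2(1-a^2).$$

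This is Eq. (A1). ∎

## Appendix B: The inequalities define facets

The origin belongs to the noncontextual correlation polytope and does not saturate Eq. (26). It therefore suffices to show that the indicator vectors of the stars affinely span the bounding hyperplane. Equivalently, we must show that any function $w:\Omega\to\mathbb R$ with the same sum over every star is constant. We ignore signs in products of Pauli strings and use induction on $n$.

For $n=2$, there is one star for each $P\in\Omega$, consisting of the elements that commute with $P$. The incidence matrix $L$ is square and has constant row sums, so it is enough to show that it is invertible. Write $J$ for an all-ones matrix.

- In the real family, $L=I_3\otimes J_3+J_3\otimes I_3-I_9$, whose eigenvalues are $5$, $2$ and $-1$.
- In the complex family, each star has seven elements and any two stars share three. Hence $LL^T=4I_{15}+3J_{15}$, which is positive definite.

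Now let $n\ge3$ and fix $P\in\Omega$. By Clifford symmetry we may take $P=Z_n$. For every star $T$ on $n-1$ qubits, the set

$$\{Z_n\}\cup\{Q\otimes\mathbb 1,\ Q\otimes Z:\ Q\in T\}$$

is a star on $n$ qubits. By the induction hypothesis, $w(Q\otimes\mathbb 1)+w(Q\otimes Z)$ is therefore the same for all nontrivial $Q$. In other words, $w$ has the same sum on all commuting triples $\{P,R,PR\}\subset\Omega$ through any given $P$.

Any two commuting elements of $\Omega$ lie in a subgroup of order eight of some context. The seven nontrivial elements of this subgroup, with their seven triples, form a Fano plane. Any two of its lines meet, so $w$ has the same sum $\ell$ on all of them. Adding the three lines through a point $R$ gives

$$3\ell=2w(R)+W,$$

where $W$ is the sum of $w$ over the plane. Thus $w$ is constant on the plane, and so it takes equal values on commuting elements. Since all contexts are linked, $w$ is constant on $\Omega$. ∎

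## Appendix C: The purity threshold for stabilizer states, and comparison with the previous bound

**Corollary.** *In either family, a density operator $\rho\in\mathcal H$ is a mixture of stabilizer states of that family whenever*

$$\operatorname{Tr}\rho^2\le\frac1{d-1/K}.$$

*This threshold is $1/(d-\tfrac12)$ in the complex family and $1/(d-\tfrac23)$ in the real family. It cannot be increased.*

*Proof.* The hypothesis is equivalent to $\operatorname{Tr}\rho^2-1/d\le1/[d(Kd-1)]$. For any $A\in\Lambda_n$, apply the Cauchy-Schwarz inequality to the traceless parts of $A$ and $\rho$. With Theorem 1, this gives

$$\operatorname{Tr}(A\rho)\ge\frac1d-\sqrt{\Big(K-\frac1d\Big)\Big(\operatorname{Tr}\rho^2-\frac1d\Big)}\ge0.$$

If $\rho$ were not a mixture of stabilizer states, some element of $\mathcal H$ would be nonnegative on all of them and negative on $\rho$. As in Section IV C 1, that element would have positive trace. It could then be normalized to lie in $\Lambda_n$, which is a contradiction.

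For sharpness, consider $\rho_*=(K\mathbb 1-A_*)/(Kd-1)$. This operator is positive definite because $z_*<K$. It has unit trace, has exactly the threshold purity, and satisfies $\operatorname{Tr}(A_*\rho_*)=0$. Arbitrarily small perturbations of $\rho_*$ give states on which $A_*$ is negative. ∎

In the complex family, sharpness was shown in Ref. [17], and the duality argument appears in Refs. [18,19]. Sufficiency is the conjecture of Refs. [17,18]. Liu and Liu [19] proved it with $0.458327\ldots$ in place of $1/2$.

Their proof, like ours, is a recursion in the number of qubits and involves the third moment of $A$. They suggest that closing the gap requires more than the spectral information in the second and third moments. Here that information comes from weighting the constraints (14) by the squared Pauli coefficients of the leading eigenvector. Equation (6) evaluates the weighted sum without any loss, so the constant $K$ passes unchanged from $n-1$ qubits to $n$.
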